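\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\mks}{\mathcal{M}_{\sigma,w}}
\newcommand{\im}{\operatorname{Im}}

\title{Short proofs and tight bounds for selection schemes\\ and the Mykkeltveit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal hitting set is a set of words of equal length that no long string can avoid.
Zheng, Kingsford and Mar\c{c}ais related these sets to selection schemes, obtained a forward scheme of density $O(\ln(w)/w)$, and showed that the longest path avoiding the Mykkeltveit set has length between $\Omega(w^2)$ and $O(w^3)$.
We give short, self-contained proofs of stronger statements.
Selecting the longest run of zeros in each window is a forward scheme of density $O(1/w)$, by a single injection.
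The remaining path length of the Mykkeltveit set is $\Theta(w^3)$, and both bounds come from one identity for second differences.
The cubic lower bound appears to be new.
\end{abstract}

\section{Introduction}

A \emph{universal hitting set} (UHS) is a set of words of a fixed length, one of which occurs in every sufficiently long string.
Its quality is measured by its size and by its \emph{remaining path length}, which says how long a string can avoid it.
These sets arise in the analysis of minimizers~\cite{roberts,winnowing} and, more generally, of \emph{selection schemes}, which pick one position in each window of $w$ letters of a string.
The fraction of positions picked is the \emph{density}, and applications want it low.

Zheng, Kingsford and Mar\c{c}ais~\cite{zkm} observed that every selection scheme yields a UHS, and proved two quantitative theorems.
We give simpler proofs of both and strengthen them.

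The first theorem provides a forward scheme of density $O(\ln(w)/w)$.
Its proof in~\cite{zkm} estimates an eigenvalue and an eigenvector of the transition matrix of an automaton.
Density $O(1/w)$ has since been reached by minimizers on words of logarithmic length~\cite{miniception} and by reduced bidirectional anchors~\cite{anchors}, which are not forward.
The shortest earlier argument that we know takes a random order on words of a suitable length and separately bounds the probability that a window repeats a word~\cite{miniception}.

Our first contribution is an explicit forward scheme of density $O(1/w)$ whose analysis needs no auxiliary word length, random order or exceptional event.
The scheme selects the longest run of zeros.
Using a unique longest run to fix the rotation of a circular word is a standard device in coding (see, e.g.,~\cite{rll}), and the spacers of Shur \emph{et al.}~\cite{spacers} have a similar preference for long gaps.

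The second theorem, whose proof takes up most of~\cite{zkm}, concerns Mykkeltveit's unavoidable set of minimum size~\cite{mykkeltveit}.
It places the remaining path length between $\Omega(w^2)$ and $O(w^3)$.
The upper bound is proved by relaxing paths to trajectories in the plane, cutting the plane into strips and analyzing a potential in polar coordinates.
The lower bound uses cancelling quadruples of roots of unity, with a further approximation argument for odd $w$.
Later work computes this length for small $w$~\cite{mds} and applies the set to minimizers~\cite{pellow} and DNA labeling~\cite{labeling}.
We know of no other proof of the bounds.

Our second and main contribution is a short proof that the remaining path length is $\Theta(w^3)$, the order suggested by the experiments reported in~\cite{zkm}.
We follow one real number along the path, its \emph{height}.
The heights on a stretch of constant sign add up to $O(w^3)$ in absolute value, and integrality keeps their average away from zero.
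Conversely, a slowly decreasing linear sequence has constant positive height, and we round it to bits without losing positivity.
The idea of making the rounding error a second difference of a bounded sequence comes from sigma-delta quantization~\cite{dd}.
We construct the rounding directly.

Section~\ref{sec:results} states the results, Section~\ref{sec:proofs} proves them without relying on any cited result, and Section~\ref{sec:discussion} lists what remains open.

\section{Results}\label{sec:results}

\subsection{Notation}

\paragraph{Strings and de Bruijn graphs.}
The alphabet is $\Sigma=\{0,\dots,\sigma-1\}$, with $\sigma\ge2$ fixed.
A \emph{$k$-mer} is a word $x_1\cdots x_k\in\Sigma^k$.
The \emph{de Bruijn graph} of order $k$ has an edge from $x_1\cdots x_k$ to $x_2\cdots x_ka$ for each $a\in\Sigma$, so its walks list the successive $k$-mers of strings.
The length of a walk is its number of vertices.

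\paragraph{Universal hitting sets.}
A set of $k$-mers is an \emph{$(\alpha,l)$-UHS} if it has $\alpha\sigma^k$ elements and meets every walk of length $l$.
Its \emph{remaining path length} is the greatest length of a walk that avoids it.
A \emph{decycling set} is a set that meets every cycle.

\paragraph{Selection schemes and density.}
\emph{Window $n$} of a string $s_1s_2\cdots$ is the $w$-mer $s_{n+1}\cdots s_{n+w}$, for $n\ge0$.
A \emph{local scheme} is a function $f:\Sigma^w\to\{1,\dots,w\}$.
If window $n$ is $x$, it selects position $n+f(x)$.
The scheme is \emph{forward} if, on every string, this position is non-decreasing in $n$.
The \emph{density} $d_f$ is the expected fraction of positions selected in a uniformly random string, in the limit of long strings.

\subsection{Main Results}

The theorems are numbered as in~\cite{zkm}.

\paragraph{From schemes to hitting sets.}
The first statement and its short proof are due to~\cite{zkm}.
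We include them for completeness.

\begin{theorem}\label{thm:link}
A local scheme $f$ on $w$-mers yields a $(d_f,w)$-UHS on $(2w-1)$-mers, and also one on $(w+1)$-mers if $f$ is forward.
\end{theorem}

\paragraph{Density of optimal order.}
Every scheme has density at least $1/w$.
The next theorem matches this up to a constant factor, where~\cite{zkm} has $O(\ln(w)/w)$.

\begin{theorem}\label{thm:scheme}
For every $w\ge2$, there is a forward scheme of density at most $2\sigma^2/(w+2)$, and a corresponding $(\alpha,w)$-UHS on $w$-mers with $\alpha\le2\sigma^2/(w+2)$.
\end{theorem}

\paragraph{Cubic remaining path length.}
Let $R(x)=x_2\cdots x_wx_1$.
The orbits of $R$ on $\Sigma^w$ are the \emph{conjugacy classes}, and $N_{\sigma,w}$ denotes their number.
They are disjoint cycles, so a decycling set has at least $N_{\sigma,w}$ elements.
The Mykkeltveit set $\mks$, defined in Section~\ref{sec:myk}, has exactly one element in each class.

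\begin{theorem}\label{thm:myk}
For every $w\ge4$, the remaining path length $\ell(w)$ of $\mks$ satisfies
\[
  \frac{w^3}{3600}-w-3\;\le\;\ell(w)\;\le\;525\,\sigma w^3 .
\]
Thus $\mks$ is a decycling set of minimum size, and the least $g(w)$ for which it is an $(N_{\sigma,w}/\sigma^w,g(w))$-UHS is $\Theta(w^3)$.
\end{theorem}

\section{Methods and Proofs}\label{sec:proofs}

\subsection{UHS from selection schemes}\label{sec:link}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Call a window \emph{new} if no earlier window selects the same position.
This depends only on its \emph{context}, the $(2w-1)$-mer spanned by it and the $w-1$ windows before it.
For a forward scheme, a window is new exactly when its selection differs from that of the previous window, so we may use $(w+1)$-mers as contexts.
Let $\mathcal{C}_f$ be the set of contexts whose last window is new.
Each selected position is selected by exactly one new window, so by linearity of expectation $\mathcal{C}_f$ has relative size $d_f$.

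A walk of $w$ contexts spells a string whose last $w$ windows have these contexts.
The position selected by the final window lies in no window before these $w$.
One of them is therefore new, and the walk meets $\mathcal{C}_f$.
\end{proof}

\subsection{Longest run depathing set}

A \emph{run} of a word is a maximal nonempty block of consecutive zeros.

\begin{definition}[Longest Run Scheme]
Let $f(x)$ be the last position of the leftmost longest run of $x$, and let $f(x)=1$ if $x$ has no zero.
Let $A$ be the set of $w$-mers that begin with one of their longest runs or have no zero, and let $B$ be the set of their reversals.
\end{definition}

\begin{lemma}\label{lem:count}
$|A|=|B|\le\sigma^{w+2}/(w+2)$.
\end{lemma}

\begin{proof}
For $x\in A$, write the word $10x$ around a circle.
The run that starts at the added $0$ is strictly longer than every other run on the circle.
Hence any rotation of $10x$ determines both the amount of rotation and $x$.
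This gives $(w+2)|A|$ distinct words of length $w+2$.
\end{proof}

\begin{lemma}\label{lem:slide}
The scheme $f$ is forward.
Consecutive windows $x,y$ select the same position unless $x\in A$ or $y\in B$.
\end{lemma}

\begin{proof}
Suppose $x\notin A$.
The selected run does not contain the first letter of $x$, so it is still the leftmost longest run when that letter is deleted.
Appending a letter can only create or extend a run that ends at that letter.
So either $y$ selects the same position as $x$, or it selects its last letter and $y\in B$.

Suppose $x\in A$.
If $f(x)=1$, the selection cannot move back.
Otherwise $x$ begins with $f(x)\ge2$ zeros.
Then $y$ contains a zero, and none of its runs ends before the position selected by $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
By Section~\ref{sec:link}, $d_f$ is the probability that two consecutive random windows select different positions.
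By the two lemmas, both $d_f$ and the relative size of $A\cup B$ are at most $(|A|+|B|)/\sigma^w\le2\sigma^2/(w+2)$.

If $w$ consecutive windows avoided $A\cup B$, they would all select the same position.
Their only common position is the last one of the first window.
That window would then be in $B$, a contradiction.
\end{proof}

\subsection{Mykkeltveit sets and heights}\label{sec:myk}

From now on $w\ge4$, $\theta=2\pi/w$ and $r=e^{i\theta}$.
As in~\cite{zkm}, embed a $w$-mer in the complex plane by $P(x)=\sum_{j=1}^{w}x_jr^j$.
Since $P(R(x))=r^{-1}P(x)$, a conjugacy class is mapped either to the origin or to $w$ equally spaced points on a circle around it.

\begin{definition}[Mykkeltveit Set]
From each class mapped to the origin, $\mks$ takes one arbitrary member.
From each other class, it takes the unique member $x$ with $\arg P(x)\in[\pi,\pi+\theta)$, that is, with
$\im P(x)\le0<\im P(R(x))$.
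\end{definition}

This is the definition in~\cite{zkm}, with the cases $\arg P(x)=\pi$ and $\arg P(x)>\pi$ merged.
The \emph{height} of $x$ is
\[
  h(x)=\frac{\im P(x)}{\sin\theta}=\sum_{j=1}^{w-1}a_jx_j,
  \qquad\text{where } a_j=\frac{\sin j\theta}{\sin\theta}.
\]
We use three properties of $\mks$, all going back to~\cite{mykkeltveit}.
It meets every class, its members have height at most $0$, and it satisfies the following lemma.

\begin{lemma}\label{lem:oneway}
If $x\to y$ is an edge and $h(x)\le0<h(y)$, then $x\in\mks$.
\end{lemma}

\begin{proof}
The height ignores the last letter, so $h(R(x))=h(y)>0$.
\end{proof}

For any real sequence $z$, define
\[
  (Hz)_n=\sum_{j=1}^{w-1}a_jz_{n+j},\qquad (Dz)_n=z_{n-1}-2z_n+z_{n+1}.
\]
If $s$ is a string, then $(Hs)_n$ is the height of window $n$.
Put $\kappa=2-2\cos\theta=4\sin^2(\pi/w)$.
As $w\ge4$,
\begin{equation}\label{eq:constants}
  \frac{16}{w^2}\le\kappa\le\frac{4\pi^2}{w^2},\qquad
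  |a_j-a_{j-1}|\le\frac{\theta}{\sin\theta}\le2,\qquad
  \kappa\sum_{j=1}^{w-1}|a_j|\le\frac{\kappa w}{\sin\theta}=2w\tan\frac{\pi}{w}\le8 .
\end{equation}
Both bounds of Theorem~\ref{thm:myk} come from the next identity.

\begin{lemma}[Height Identity]\label{lem:identity}
$(DHz)_n=(HDz)_n=z_n-z_{n+w}-\kappa(Hz)_n$.
\end{lemma}

\begin{proof}
The operators $D$ and $H$ are linear combinations of shifts, so they commute.
In $(HDz)_n$, the coefficient of $z_n$ is $a_1=1$ and that of $z_{n+w}$ is $a_{w-1}=-1$.
Because $a_0=a_w=0$, the coefficient of $z_{n+j}$ for $0<j<w$ is $a_{j-1}-2a_j+a_{j+1}=-\kappa a_j$.
\end{proof}

\subsection{Upper bounding the remaining path length}

By Lemma~\ref{lem:oneway}, a walk avoiding $\mks$ consists of a part with positive heights followed by a part with nonpositive heights, and either part may be empty.
Consider a part with at least three vertices, formed by windows $0,\dots,N+1$ of a string $s$.
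Let $h=Hs$ and $u_n=|h_n|$.
On this part $u=h$ or $u=-h$, so Lemma~\ref{lem:identity} gives, with one fixed sign,
\begin{equation}\label{eq:rec}
  (Du)_n+\kappa u_n=\pm(s_n-s_{n+w})\in\mathbb{Z}\qquad(1\le n\le N).
\end{equation}
We sum this equation twice, first with equal weights and then with triangular weights.
The first sum plays the role of the monotonicity argument in~\cite{zkm}, which also tracks the sum of the letters of a window.

\begin{lemma}\label{lem:total}
$u_1+\dots+u_N\le\frac{5}{16}(\sigma-1)w^3$.
\end{lemma}

\begin{proof}
Summing~\eqref{eq:rec} and telescoping,
\[
  \kappa\sum_{n=1}^{N}u_n=\pm\sum_{j=1}^{w}(s_j-s_{N+j})+(u_1-u_0)-(u_{N+1}-u_N).
\]
By~\eqref{eq:constants}, each difference $h_{n+1}-h_n=\sum_{j=1}^{w}(a_{j-1}-a_j)s_{n+j}$ has absolute value at most $2(\sigma-1)w$.
The right side is therefore at most $5(\sigma-1)w$, and $\kappa\ge16/w^2$.
\end{proof}

\begin{lemma}\label{lem:block}
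Any $7w$ consecutive terms of $u_1,\dots,u_N$ have sum at least $w/120$.
\end{lemma}

\begin{proof}
Renumber the terms as $u_1,\dots,u_{7w}$.
Let $T$ be their sum and let $U=u_{3w}+\dots+u_{4w}$.
If $U=0$, then~\eqref{eq:rec} gives $s_n=s_{n+w}$ for $3w<n<4w$.
Windows $3w,\dots,4w-1$ then run through a whole conjugacy class and meet $\mks$.
Hence $U>0$.

By averaging, choose an integer $m\in[3w,4w]$ with $u_m\le U/w$, and then an integer $t\in[2w,3w)$ with $u_{m-t}+u_{m+t}\le T/w$.
Multiply~\eqref{eq:rec} at $n=m+j$ by $t-|j|$ and sum over $|j|<t$.
The second differences telescope, and we find that
\[
  I=u_{m-t}-2u_m+u_{m+t}+\kappa\sum_{|j|<t}(t-|j|)\,u_{m+j}
\]
is an integer.
Each term of $U$ occurs in the last sum with weight at least $w$, so
\[
  I\ge\kappa wU-2u_m\ge14U/w>0 .
\]
Thus $I\ge1$.
All the weights are less than $3w$, so
\[
  1\le I\le T/w+3w\kappa T\le(1+12\pi^2)\,T/w\le120\,T/w.\qedhere
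\]
\end{proof}

The two lemmas give $\lfloor N/(7w)\rfloor\cdot w/120\le\frac5{16}(\sigma-1)w^3$, so $N\le\frac{525}{2}(\sigma-1)w^3+7w$.
Adding the two parts of the walk,
\[
  \ell(w)\le525(\sigma-1)w^3+14w+4\le525\,\sigma w^3 .
\]

\subsection{Lower bounding the remaining path length}

It is enough to find a long binary string all of whose windows have positive height.
We obtain it by rounding a linear sequence.

\begin{lemma}[Rounding]\label{lem:round}
Let $N\ge2$ and $\rho_n=\frac23-\frac{n}{9N}$.
There are $e_0,\dots,e_{3N}\in[-3,3]$ such that $s_n=\rho_n+(De)_n$ lies in $\{0,1\}$ for $0<n<3N$.
\end{lemma}

\begin{proof}
The cubic $F(t)=t^2/3-t^3/(54N)$ satisfies $(DF)_n=F''(n)=\rho_n$.
Set $G_{3k}=3\lfloor F(3k)/3\rfloor$ for $0\le k\le N$, and interpolate linearly to get integers $G_0,\dots,G_{3N}$.
Then $(DG)_n=0$ unless $3$ divides $n$.
For $0<k<N$, the integer
\[
  (DG)_{3k}=\tfrac13\,(G_{3k-3}-2G_{3k}+G_{3k+3})
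\]
differs by less than $2$ from $3F''(3k)=2-k/N$, so it is $0$, $1$, $2$ or $3$.

Whenever it is $2$ or $3$, add $1$ to the single term $G_{3k}$.
This changes the values of $DG$ at $3k-1,3k,3k+1$ from $0,2,0$ to $1,0,1$, or from $0,3,0$ to $1,1,1$.
These triples are disjoint, so $DG$ is now binary.

Take $e=G-F$, so that $\rho+De=DG$.
Rounding down contributes between $-3$ and $0$ to each $e_n$.
Interpolation contributes between $0$ and $\frac23$, because $0\le F''\le\frac23$ on $[0,3N]$.
The last step contributes $0$ or $1$.
\end{proof}

Take $N=\lfloor w^3/10800\rfloor$.
We may assume $3N>w$, since otherwise the claimed lower bound is negative.
Apply Lemma~\ref{lem:identity} to $\rho$, for which $D\rho=0$, and then to $e$.
With~\eqref{eq:constants}, for $0\le n<3N-w$,
\begin{align*}
  (H\rho)_n&=\frac{\rho_n-\rho_{n+w}}{\kappa}=\frac{w}{9N\kappa}>\frac{w^3}{360N}\ge30,\\
  |(HDe)_n|&=|e_n-e_{n+w}-\kappa(He)_n|\le3+3+8\cdot3=30 .
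\end{align*}
So $(Hs)_n=(H\rho)_n+(HDe)_n>0$ for each of the $3N-w$ windows of $s_1\cdots s_{3N-1}$.
None of them is in $\mks$, and $\ell(w)\ge3N-w\ge w^3/3600-w-3$.
This completes the proof of Theorem~\ref{thm:myk}. \qed

\section{Discussion}\label{sec:discussion}

\paragraph{The constant in the density.}
The longest run scheme was chosen for the brevity of its analysis, and the constant in Theorem~\ref{thm:scheme} is not the best known.
Forward schemes have density at least $(2-o(1))/w$~\cite{kille}, and random minimizers attain $(2+o(1))/w$~\cite{miniception}.
The anchors of~\cite{sus} are empirically close to the lower bound even for small $w$.

\paragraph{The constant in the path length.}
We made no attempt to optimize the constants in Theorem~\ref{thm:myk}, and the lower bound uses only two letters.
We do not know whether $\ell(w)/w^3$ converges for fixed $\sigma$.

\paragraph{Other minimum decycling sets.}
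Computations for small $w$ indicate that the Mykkeltveit set has nearly the shortest remaining path among decycling sets of minimum size~\cite{mds}.
Theorem~\ref{thm:myk} makes the asymptotic question precise: is there a family of minimum decycling sets with remaining path length $o(w^3)$?

\end{document}
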